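\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\X}{\mathscr X}
\newcommand{\Av}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}

\title{The Free Energy of Colored Exponential Random Graph Models\\ by Induction on Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
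\maketitle

\begin{abstract}
In this paper, we give a short deterministic proof of the variational formula of Bhattacharya, Dionigi, Ganguly, and Zucal for the limiting free energy of \emph{colored exponential random graph models}. It covers any number of colors and every continuous sufficient statistic. We first show, by induction on the number of coordinates, that the error of the mean-field approximation is at most the constant term of any multi-affine polynomial that bounds the increments of the Hamiltonian. For colored graphs, a count of four-cycles provides such a polynomial. The upper and lower bounds on the free energy come from the same induction, with no use of a large deviation principle, a concentration inequality, or weak convergence. Exponential concentration around the variational maximizers follows from the formula.
\end{abstract}

\section{Introduction}

An exponential random graph model (ERGM) weights each graph by the exponential of a statistic, such as a linear combination of subgraph counts. For dense graphs, Chatterjee and Diaconis \cite{CDi} identified the limiting free energy as the value of a variational problem over graphons. Recently, Bhattacharya, Dionigi, Ganguly, and Zucal \cite{BDGZ} extended the theory to networks with several types of edges. To describe their model, let $\mathcal C_n^k$ be the set of colorings of the edges of $K_n$ with colors from $[k]=\{1,\ldots,k\}$. Each $\X\in\mathcal C_n^k$ is encoded by a step function $\bm W^{\X}$ on the unit square (see Section~\ref{sec:background}). Given a statistic $T$ that is continuous in the cut distance, the \emph{$k$-colored ERGM} and its \emph{free energy} are
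\begin{equation}\label{eq:model}
\P_n(\X)=\exp\left\{n^2T(\bm W^{\X})-n^2\psi_n(T)\right\},
\qquad
\psi_n(T)=\frac1{n^2}\log\sum_{\X\in\mathcal C_n^k}\exp\left\{n^2T(\bm W^{\X})\right\}.
\end{equation}
The basic theorem of \cite{BDGZ} is the formula
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\psi_n(T)=\sup_{\bm W}\left\{T(\bm W)-\tfrac12\cI(\bm W)\right\},
\end{equation}
where $-\cI$ is the entropy. Their results on replica symmetry, uniqueness, zero-temperature limits, and symmetry breaking are obtained by studying the right-hand side. Our aim is to prove \eqref{eq:intro} from first principles.

In \cite{BDGZ}, the formula is deduced by Varadhan's lemma from the large deviation principle (LDP) of Dionigi and Zucal \cite{DZ}, and the work lies in that LDP. For finitely many colors its proof follows Chatterjee and Varadhan \cite{CV}. An upper bound is proved in the weak topology and transferred to the cut metric by block approximation, and a lower bound is proved by tilting the measure. Another route to mean-field formulas is the theory of nonlinear large deviations \cite{CDe,Eldan,Austin,Augeri}, which gives quantitative results when the gradient of the Hamiltonian has low complexity.

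The closest earlier argument, and the simplest one we know, is that of Dupuis and Medvedev \cite{DM}. It treats two colors and allows inhomogeneous edge probabilities. They represent the free energy as an optimum over laws of random graphs and expand the relative entropy edge by edge with the chain rule. They then compare the random graph with its array of conditional edge probabilities through a law of large numbers in the cut norm, and pass to weak limits of random graphons. Lower semicontinuity of the rate function is proved separately. We share with \cite{DM} the idea of treating one edge at a time. The new ingredient is a polynomial bound on the increments of $T$ that is affine in each edge. It makes the induction on edges exact, so that the remaining steps of that scheme are not needed.

\subsection{Summary of Results}

The statements are in Section~\ref{sec:main} and the proofs are in Section~\ref{sec:proofs}.

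\begin{itemize}
\item We begin with an inequality for arbitrary Hamiltonians on $[k]^N$ (Proposition~\ref{ppn:meanfield}). It bounds the mean-field error, in both directions, by the value at the origin of a multi-affine function. Its proof fixes one coordinate, averages, and maximizes.

\item Next, we deduce \eqref{eq:intro} (Theorem~\ref{thm:main}). The fourth power of the cut norm is bounded by a count of four-cycles, up to an error $2/n$. This count is affine in each edge, because a four-cycle uses no edge twice.

\item Finally, we recover from \eqref{eq:intro} the exponential concentration of the model around the maximizers (Corollary~\ref{cor:concentration}).
\end{itemize}

The only result from graph limit theory in the proof of \eqref{eq:intro} is the compactness of the graphon space, which \cite{CV,DZ,DM} also use. We need it once, to know that a continuous $T$ is uniformly continuous, and its standard proof is included in Appendix~\ref{sec:appendix}. For linear combinations of subgraph densities, the statistics studied in \cite{BDGZ}, this step is unnecessary (see Remark~\ref{rem:subgraphs}).

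\section{Background on Colored Probability Graphons}\label{sec:background}

We follow the conventions of \cite{BDGZ}. Fix $k\ge2$ and let $\Delta_k\subset\R^k$ be the simplex of probability vectors. We identify a color $a\in[k]$ with the vertex $\bm e_a$ of $\Delta_k$. For $\bm p\in\Delta_k$, put $I_k(\bm p)=\sum_{a=1}^kp_a\log p_a$, where $0\log0=0$.

\subsection{Cut Distance and Entropy}

Let $\cW_k$ be the set of symmetric measurable maps $\bm W=(W_1,\ldots,W_k):[0,1]^2\to\Delta_k$. For a bounded measurable $D:[0,1]^2\to\R$, let
\[
\|D\|_\square=\sup_{A,B\subseteq[0,1]}\left|\int_{A\times B}D(x,y)\dd x\dd y\right|.
\]
For $\bm U,\bm W\in\cW_k$, define
\[
\|\bm U-\bm W\|_\square=\sum_{a=1}^k\|U_a-W_a\|_\square,
\qquad
\delta_\square(\bm U,\bm W)=\inf_\phi\|\bm U-\bm W^\phi\|_\square .
\]
Here $\phi$ runs over the measure-preserving bijections of $[0,1]$, modulo null sets, and $\bm W^\phi(x,y)=\bm W(\phi(x),\phi(y))$. Identifying graphons at distance zero gives a metric space $(\tilde\cW_k,\delta_\square)$. We regard functions on $\tilde\cW_k$ as functions on $\cW_k$.

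\begin{theorem}[{\cite{LS} for $k=2$; \cite[Theorem 1.3]{ADW}}]\label{thm:compact}
The metric space $(\tilde\cW_k,\delta_\square)$ is compact.
\end{theorem}

The negative entropy of $\bm W\in\cW_k$ is
\[
\cI(\bm W)=\int_{[0,1]^2}I_k(\bm W(x,y))\dd x\dd y .
\]
It is continuous in $L^1$, since $I_k$ is bounded and uniformly continuous on $\Delta_k$. It is also constant on equivalence classes (see Section~\ref{sec:concentrationpf}).

\subsection{Fractional Colorings}

A \emph{fractional coloring} of $K_n$ is a family $\bm q=(\bm q_{uv})_{1\le u<v\le n}$ of points of $\Delta_k$. Ordinary colorings are those whose entries are vertices of $\Delta_k$. Let $J_u=(\frac{u-1}n,\frac un]$. Define $\bm W^{\bm q}\in\cW_k$ to equal $\bm q_{uv}$ on $J_u\times J_v$ and on $J_v\times J_u$, for $u<v$, and to equal $(\frac1k,\ldots,\frac1k)$ on the diagonal squares $J_u\times J_u$. This includes the graphon $\bm W^{\X}$ in \eqref{eq:model}. Summing over the squares gives
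\begin{equation}\label{eq:stepentropy}
\frac12\cI(\bm W^{\bm q})=\frac1{n^2}\sum_{u<v}I_k(\bm q_{uv})-\frac{\log k}{2n}.
\end{equation}
For $\bm W\in\cW_k$, let $\Av_n\bm W$ be obtained by averaging $\bm W$ over each square $J_u\times J_v$. Then
\begin{equation}\label{eq:grid}
\Av_n\bm W\to\bm W\quad\text{in }L^1 .
\end{equation}
Indeed, this holds for continuous functions, which are dense in $L^1$, and $\Av_n$ is an $L^1$ contraction.

\section{Main Results}\label{sec:main}

\subsection{A Mean-Field Inequality}

Call $\Phi:(\R^k)^N\to\R$ \emph{multi-affine} if it is affine in each of its $N$ vector arguments when the others are fixed. Recall that $[k]^N$ is regarded as a subset of $\Delta_k^N$.

\begin{proposition}\label{ppn:meanfield}
Let $N\ge0$, $f:[k]^N\to\R$, and $g:\Delta_k^N\to\R$. Suppose $\Phi$ is multi-affine and
\[
|f(\bm x)-g(\bm q)|\le\Phi(\bm x-\bm q)\qquad\text{for all }\bm x\in[k]^N\text{ and }\bm q\in\Delta_k^N .
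\]
Then
\[
\left|\,\log\sum_{\bm x\in[k]^N}e^{f(\bm x)}-\sup_{\bm q\in\Delta_k^N}\left\{g(\bm q)-\sum_{i=1}^NI_k(\bm q_i)\right\}\right|\le\Phi(\bm 0).
\]
\end{proposition}

The proof is given in Section~\ref{sec:meanfieldpf}. In our application $f$ is the restriction of $g$, but allowing two functions is what makes the induction close.

\begin{remark}[Related ideas]
The induction has a probabilistic reading. If $\bm x$ is random and $\bm q_i$ is the conditional law of its $i$-th coordinate given the earlier ones, then the vectors $\bm x_i-\bm q_i$ are martingale differences, and $\Phi(\bm x-\bm q)$ has mean $\Phi(\bm 0)$. These conditional laws are the controls used in \cite{DE,DM}. Carrying a potential function through such an induction is familiar from the method of conditional expectations \cite{ES,Raghavan} and from Burkholder's method \cite{Burkholder}. We have not found Proposition~\ref{ppn:meanfield} in the literature.
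\end{remark}

\subsection{The Variational Formula and Concentration}

The next two statements are \cite[Theorem 3.3 and Corollary 3.4]{BDGZ}. Write $\cF=T-\frac12\cI$.

\begin{theorem}\label{thm:main}
For every bounded continuous $T:\tilde\cW_k\to\R$, the free energy in \eqref{eq:model} satisfies
\[
\lim_{n\to\infty}\psi_n(T)=\sup_{\bm W\in\cW_k}\cF(\bm W).
\]
\end{theorem}

\begin{corollary}\label{cor:concentration}
For such $T$, the set $\mathcal S_T\subseteq\tilde\cW_k$ of maximizers of $\cF$ is nonempty and compact. For each $\delta>0$ there is $C>0$ such that, for all large $n$,
\[
\P_n\left(\delta_\square(\bm W^{\X},\mathcal S_T)\ge\delta\right)\le e^{-Cn^2}.
\]
\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainpf}, and Corollary~\ref{cor:concentration} in Section~\ref{sec:concentrationpf}.

\section{Proofs from Section \ref{sec:main}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{ppn:meanfield}}\label{sec:meanfieldpf}

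We use the elementary identity
\begin{equation}\label{eq:onesite}
\log\sum_{a=1}^ke^{z_a}=\max_{\bm p\in\Delta_k}\left\{\sum_{a=1}^kp_az_a-I_k(\bm p)\right\},\qquad \bm z\in\R^k .
\end{equation}
The expression in braces is $\sum_{a:\,p_a>0}p_a\log(e^{z_a}/p_a)$. By concavity of the logarithm it is at most the left-hand side, with equality when $p_a$ is proportional to $e^{z_a}$.

For $N=0$, the conclusion of the proposition is its hypothesis. Let $N\ge1$. For $a\in[k]$ and $\bm p\in\Delta_k$, set
\[
z_a=\log\sum_{\bm x'\in[k]^{N-1}}e^{f(a,\bm x')},
\qquad
m(\bm p)=\sup_{\bm q'\in\Delta_k^{N-1}}\left\{g(\bm p,\bm q')-\sum_{i=1}^{N-1}I_k(\bm q'_i)\right\}.
\]
The induction hypothesis, applied to $f(a,\cdot)$, $g(\bm p,\cdot)$, and $\Phi(\bm e_a-\bm p,\cdot)$, gives
\[
|z_a-m(\bm p)|\le\Phi(\bm e_a-\bm p,\bm 0,\ldots,\bm 0).
\]
Average this over $a$ with the weights $p_a$. Since $\Phi$ is affine in its first argument and $\sum_ap_a(\bm e_a-\bm p)=\bm 0$, we obtain
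\[
\left|\sum_{a=1}^kp_az_a-m(\bm p)\right|\le\Phi(\bm 0)\qquad\text{for every }\bm p\in\Delta_k .
\]
Hence the suprema over $\bm p$ of $\sum_ap_az_a-I_k(\bm p)$ and of $m(\bm p)-I_k(\bm p)$ differ by at most $\Phi(\bm 0)$. By \eqref{eq:onesite}, the first is $\log\sum_{\bm x}e^{f(\bm x)}$. The second is the supremum in the statement. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainpf}

We view an $n\times n$ matrix $D=(d_{uv})$ as the function equal to $d_{uv}$ on $J_u\times J_v$, and we put
\[
c(D)=\frac1{n^4}\sum_{\substack{u,v,w,z\in[n]\\ \text{distinct}}}d_{uv}d_{vw}d_{wz}d_{zu}.
\]
The following is the classical four-cycle bound from the theory of quasirandom graphs (see \cite{CGW} and \cite[Chapter 8]{Lovasz}), with the degenerate cycles separated out.

\begin{lemma}\label{lem:cycle}
If $D$ is symmetric, with zero diagonal and entries in $[-1,1]$, then $\|D\|_\square^4\le c(D)+\frac2n$.
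\end{lemma}

\begin{proof}
Let $R(y,y')=\int_0^1D(x,y)D(x,y')\dd x$. For measurable $A,B\subseteq[0,1]$, two applications of the Cauchy--Schwarz inequality give
\[
\left(\int_{A\times B}D\right)^4
\le\left(\int_0^1\Big(\int_BD(x,y)\dd y\Big)^2\dd x\right)^2
=\left(\int_{B\times B}R\right)^2
\le\int_{[0,1]^2}R^2 .
\]
The last integral is $n^{-4}\sum d_{uv}d_{vw}d_{wz}d_{zu}$, summed over all $u,v,w,z\in[n]$. A nonzero term with a repeated index has $u=w$ or $v=z$. There are at most $2n^3$ such terms, and each is at most $1$.
\end{proof}

Now fix $\varepsilon>0$. By Theorem~\ref{thm:compact}, $T$ is uniformly continuous. So there is $\eta>0$ such that $|T(\bm U)-T(\bm V)|\le\varepsilon$ whenever $\max_a\|U_a-V_a\|_\square\le\eta$. With $L=2\|T\|_\infty/\eta^4$, it follows that
\begin{equation}\label{eq:modulus}
|T(\bm U)-T(\bm V)|\le\varepsilon+L\sum_{a=1}^k\|U_a-V_a\|_\square^4\qquad\text{for all }\bm U,\bm V\in\cW_k .
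\end{equation}

We apply Proposition~\ref{ppn:meanfield} with one coordinate for each edge of $K_n$, and with
\[
f(\X)=n^2T(\bm W^{\X}),\qquad g(\bm q)=n^2T(\bm W^{\bm q}),\qquad
\Phi(\bm d)=\varepsilon n^2+Ln^2\sum_{a=1}^k\left(c(D_a)+\frac2n\right).
\]
Here $\bm d=(\bm d_{uv})_{u<v}$ has entries in $\R^k$, and $D_a$ is the symmetric matrix with zero diagonal formed from their $a$-th coordinates. Every monomial of $c(D_a)$ involves four different edges, so $\Phi$ is multi-affine. For $\bm d=\X-\bm q$ we have $D_a=W_a^{\X}-W_a^{\bm q}$, so \eqref{eq:modulus} and Lemma~\ref{lem:cycle} give $|f(\X)-g(\bm q)|\le\Phi(\X-\bm q)$. Also, $\Phi(\bm 0)=\varepsilon n^2+2kLn$. Dividing the conclusion of the proposition by $n^2$ and using \eqref{eq:stepentropy}, we get
\begin{equation}\label{eq:finite}
\left|\psi_n(T)-M_n+\frac{\log k}{2n}\right|\le\varepsilon+\frac{2kL}n,
\qquad\text{where }M_n=\sup_{\bm q}\cF(\bm W^{\bm q})
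\end{equation}
and $\bm q$ runs over the fractional colorings of $K_n$. As $\varepsilon$ was arbitrary, $\psi_n(T)-M_n\to0$.

It remains to check that $M_n\to\sup\cF$. Clearly $M_n\le\sup\cF$. Given $\bm W\in\cW_k$, let $\bm q^{(n)}$ list the values of $\Av_n\bm W$ on the off-diagonal squares. The diagonal squares have total area $1/n$, so $\bm W^{\bm q^{(n)}}\to\bm W$ in $L^1$ by \eqref{eq:grid}. Both $\cI$ and $T$ are continuous in $L^1$, the latter because the $L^1$ norm dominates the cut norm. Hence $\liminf_nM_n\ge\cF(\bm W)$ for every $\bm W$, which completes the proof. \hfill$\Box$

\begin{remark}[Subgraph densities]\label{rem:subgraphs}
Suppose $T=\sum_{s=1}^r\beta_s\,t(\bm H_s,\cdot)$, where each $\bm H_s$ is a simple graph $H_s$ with an edge-coloring $\sigma_s$, and
\[
t(\bm H_s,\bm W)=\int_{[0,1]^{V(H_s)}}\prod_{uv\in E(H_s)}W_{\sigma_s(uv)}(x_u,x_v)\prod_{v\in V(H_s)}\mathrm dx_v .
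\]
Replacing the factors one edge at a time, as in the usual counting lemma \cite[Chapter 10]{Lovasz}, gives $|T(\bm U)-T(\bm V)|\le K\|\bm U-\bm V\|_\square$ with $K=\sum_s|\beta_s||E(H_s)|$. Since $t\le\eta+t^4/\eta^3$ for $t\ge0$ and $\eta>0$, the bound \eqref{eq:modulus} holds with $\varepsilon=kK\eta$ and $L=K/\eta^3$. For these models the proof therefore uses neither compactness nor any regularity lemma. Taking $\eta=n^{-1/4}$ makes the right-hand side of \eqref{eq:finite} equal to $3kKn^{-1/4}$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:concentration}}\label{sec:concentrationpf}

We first recall why $\cI$ is lower semicontinuous (compare \cite[Lemma 2.1]{CV}). Suppose $\delta_\square(\bm W^{(j)},\bm W)\to0$. Relabeling does not change $\cI$, so we may assume $\|\bm W^{(j)}-\bm W\|_\square\to0$. For fixed $n$, we then have $\Av_n\bm W^{(j)}\to\Av_n\bm W$ uniformly. By convexity of $I_k$,
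\[
\liminf_{j\to\infty}\cI(\bm W^{(j)})\ge\lim_{j\to\infty}\cI(\Av_n\bm W^{(j)})=\cI(\Av_n\bm W),
\]
and the right-hand side tends to $\cI(\bm W)$ by \eqref{eq:grid}. Applied to constant sequences, this also shows that $\cI$ is well defined on $\tilde\cW_k$.

Thus $\cF$ is upper semicontinuous on a compact space. It attains its maximum $M$, and $\mathcal S_T$ is compact. Write $\rho=\delta_\square(\cdot,\mathcal S_T)$. We may assume that the compact set $\{\rho\ge\delta/2\}$ is nonempty. The maximum of $\cF$ on it is $M-\gamma$ for some $\gamma>0$. Define the continuous function
\[
G=\gamma\min\left\{1,\max\{0,2\rho/\delta-1\}\right\}.
\]
It vanishes on $\{\rho\le\delta/2\}$ and is at most $\gamma$ everywhere, so $\sup(\cF+G)=M$. By Theorem~\ref{thm:main}, both $\psi_n(T)$ and $\psi_n(T+G)$ tend to $M$. Since $G=\gamma$ on $\{\rho\ge\delta\}$, Markov's inequality gives
\[
\P_n\left(\rho(\bm W^{\X})\ge\delta\right)\le\exp\left\{n^2\big(\psi_n(T+G)-\psi_n(T)-\gamma\big)\right\}\le e^{-\gamma n^2/2}
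\]
for all large $n$. \hfill$\Box$

\small
\normalsize

\appendix

\section{Proof of Theorem \ref{thm:compact}}\label{sec:appendix}

Nothing in this appendix is new. It is the argument of Lov\'asz and Szegedy \cite{LS}, based on the weak regularity lemma of Frieze and Kannan \cite{FK}, written for $k$ colors.

Let $\cP$ be a finite measurable partition of $[0,1]$, with null cells allowed. Let $\Av_{\cP}\bm W$ be obtained by averaging $\bm W$ over each product of two cells, using the value $(\frac1k,\ldots,\frac1k)$ on null products. The map $\Av_{\cP}$ is an orthogonal projection in $L^2([0,1]^2;\R^k)$, and $\|\Av_{\cP}\bm W\|_2\le1$ for $\bm W\in\cW_k$.

Suppose $\|\bm W-\Av_{\cP}\bm W\|_\square>k/j$ for a positive integer $j$. Then some coordinate of $\bm W-\Av_{\cP}\bm W$ has integral exceeding $1/j$ in absolute value over some $A\times B$. Let $\cQ$ be the refinement of $\cP$ by $A$ and $B$. Since $\Av_{\cQ}\bm W$ and $\bm W$ have the same integral over $A\times B$,
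\[
\|\Av_{\cQ}\bm W\|_2^2-\|\Av_{\cP}\bm W\|_2^2=\|\Av_{\cQ}\bm W-\Av_{\cP}\bm W\|_2^2>1/j^2 .
\]
This step can be repeated at most $j^2$ times. Hence each cell of $\cP$ can be split into $4^{j^2}$ possibly empty pieces so that the resulting partition $\cP'$ satisfies $\|\bm W-\Av_{\cP'}\bm W\|_\square\le k/j$.

Now let $(\bm W^{(i)})_{i\ge1}$ be a sequence in $\cW_k$. Apply the preceding paragraph for $j=1,2,\ldots$, starting from the trivial partition. We get nested partitions $(\cP_{i,j})_{j\ge1}$, whose cells are indexed in the same way for all $i$, such that $\bm U^{(i,j)}=\Av_{\cP_{i,j}}\bm W^{(i)}$ satisfies $\|\bm W^{(i)}-\bm U^{(i,j)}\|_\square\le k/j$. Pass to a subsequence along which, for every $j$, the measures of the cells of $\cP_{i,j}$ and the values of $\bm U^{(i,j)}$ on their products converge. Choose nested partitions $\cP_j$ into intervals whose lengths are the limiting measures, and let $\bm U^{(j)}$ be the step graphon on $\cP_j$ with the limiting values.

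For $l>j$, the identity $\bm U^{(i,j)}=\Av_{\cP_{i,j}}\bm U^{(i,l)}$ passes to the limit and gives $\bm U^{(j)}=\Av_{\cP_j}\bm U^{(l)}$ almost everywhere. Therefore $\|\bm U^{(l)}-\bm U^{(j)}\|_2^2=\|\bm U^{(l)}\|_2^2-\|\bm U^{(j)}\|_2^2$. The norms $\|\bm U^{(j)}\|_2$ are nondecreasing and bounded, so $\bm U^{(j)}$ converges in $L^2$ to some $\bm U\in\cW_k$. For fixed $j$, a measure-preserving bijection matches the cells of $\cP_{i,j}$ with those of $\cP_j$ outside a set whose measure tends to zero as $i\to\infty$. Hence $\delta_\square(\bm U^{(i,j)},\bm U^{(j)})\to0$, and
\[
\limsup_{i\to\infty}\delta_\square(\bm W^{(i)},\bm U)\le\frac kj+\|\bm U^{(j)}-\bm U\|_\square .
\]
The right-hand side tends to zero as $j\to\infty$, so the subsequence converges to $\bm U$. \hfill$\Box$

\end{document}
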